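\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{note}[theo]{Note}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\Ver}{\mathsf{Vert}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
\LARGE\bf Around the empty polygon question for random points
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Throw $n$ independent uniform points in a planar convex body, and let $H_n$ be the largest number of vertices of an empty convex polygon (a hole) that they span. Balogh, Gonz\'alez-Aguilar and Salazar \cite{BGS} placed $H_n$ between $1/2$ and $160$ times $\log n/\log\log n$, and suggested that $1/2$ might be the right constant. We prove that the constant is $1$, and that $\P(H_n<k)=\exp(-c_kn^2)+o(1)$ uniformly in $k$, where $\sum c_kz^k=\cos^2(\frac\pi2\sqrt{1-8z})/(8\pi^2)$. Thus $H_n$ is concentrated on two consecutive integers. The main ingredient is that the mean number of holes with $k$ vertices is equivalent to $c_kn^2$; this constant was known for $k\le4$ only. We obtain it from the comb decomposition that Marckert \cite{Mar} devised for Sylvester's question. In dimension $d$ we show that $H_n\sim\binom d2\log n/\log\log n$, and that the mean number of holes with $k$ vertices, divided by $n^d$, converges. This answers a question of Balko, Scheucher and Valtr \cite{BSV}.
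\end{abstract}

\section{Introduction}

\paragraph{Notation and conventions.} We fix $d\ge2$ and a convex body $K\subset\R^d$ of volume $1$. Constants may depend on $d$ and $K$, and $C$ may change from line to line. The Lebesgue measure of a set $B$ is $|B|$, and $\Ver(P)$ is the vertex set of a polytope $P$. The points $Z_0,Z_1,\dots$ are independent and uniform in $K$, and $S_n=\{Z_0,\dots,Z_{n-1}\}$. Points are \emph{in convex position} if each is a vertex of their convex hull, and $\q_j$ is the probability of this event for $j$ independent uniform points in a $d$-dimensional cube (or any parallelepiped). Configurations that are not in general position form a null set and are ignored. ``W.h.p.'' means with probability tending to $1$ as $n\to\infty$.

\subsection{The new results}

For $k\ge d+1$, a \emph{$k$-hole} of a finite set $S$ is a convex polytope with exactly $k$ vertices, all in $S$, whose interior does not meet $S$. Let $N_k(S)$ be the number of $k$-holes, and
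\[H_n:=\max\{k:N_k(S_n)>0\}.\]
Any $d+1$ or more vertices of a hole span a hole, so $H_n<k$ if and only if $N_k(S_n)=0$. Define numbers $c_k$ and a function $\gamma$ by
\begin{equation}\label{eq:gf}
\sum_{k\ge2}c_kz^k=\frac1{8\pi^2}\cos^2\Big(\frac\pi2\sqrt{1-8z}\Big),
\qquad \gamma(x)=\frac{(8\pi^2)^x}{16\pi^2\,\Gamma(2x+1)}.
\end{equation}
We shall see that $c_k\sim\gamma(k)$. The function $\gamma$ decreases to $0$ on $[5,\infty)$. For large $n$, let $\kappa_n\ge5$ be the solution of $n^2\gamma(\kappa_n)=1$. By Stirling's formula, $\kappa_n\sim\log n/\log\log n$. Our main result gives the law of the largest hole in the plane.

\begin{theo}\label{theo:main}
If $d=2$, then
\[\sup_{k\ge3}\big|\P(H_n<k)-\exp(-c_kn^2)\big|\longrightarrow0 .\]
In particular, for every $\varepsilon>0$, w.h.p.\ $\lfloor\kappa_n-\varepsilon\rfloor\le H_n\le\lfloor\kappa_n+\varepsilon\rfloor$.
\end{theo}

Balogh, Gonz\'alez-Aguilar and Salazar \cite{BGS} proved that $H_n$ has order $\log n/\log\log n$. For a square their bounds are, w.h.p.,
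\[\frac12\,\frac{\log n}{\log\log n}\le H_n\le160\,\frac{\log n}{\log\log n},\]
and their concluding remarks put forward $1/2$ as a candidate for the true constant. We know of no later improvement. Theorem \ref{theo:main} shows that the constant is $1$. Its proof has two ingredients:

\smallskip
\noindent A. an evaluation of $\E N_k(S_n)$ that stays sharp when $k$ grows with $n$;

\noindent B. the fact that planting a hole of critical size $k$ in the sample w.h.p.\ neither creates nor destroys any other $k$-hole.

\smallskip
\noindent Ingredient A is part (b) of the next statement.

\begin{theo}\label{theo:mean}
(a) For all $d\ge2$ and $k\ge d+1$, the sequence $n^{-d}\,\E N_k(S_n)$ has a finite positive limit.

\noindent (b) If $d=2$, then $\E N_k(S_n)\le c_k\,n(n-1)$ for all $n\ge k\ge3$. Moreover $\E N_k(S_n)\sim c_kn^2$ whenever $k=k(n)\ge3$ satisfies $k=o(n)$.
\end{theo}

Balko, Scheucher and Valtr \cite{BSV} left open the existence of the limit in (a), which was known when $d=2$ or $k=d+1$. They also asked for its planar value for as many $k>4$ as possible. Formula \eqref{eq:gf} gives all these values, for instance
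\[c_5=56-\frac{16\pi^2}3,\qquad c_6=336-\frac{112\pi^2}3+\frac{16\pi^4}{45}.\]
In higher dimension we do not obtain the law of $H_n$, but we do find the sharp constant.

\begin{theo}\label{theo:dim}
Let $d\ge2$, and let $x_n>1$ solve $x_n\log x_n=\binom d2\log n$. There is a constant $C_0$ such that w.h.p.\ $|H_n-x_n|\le C_0\,x_n/\log x_n$. Moreover
\[\E H_n\sim x_n\sim\binom d2\frac{\log n}{\log\log n}.\]
\end{theo}

The method for A comes from Marckert's work on Sylvester's question \cite{Mar}. There, one fixes the abscissas of the points and normalizes by an affine map that preserves vertical lines. Given the two extreme points, the others lie on the teeth of two combs, one on each side of the chord, and convex position can be tested on each comb separately. To count holes, one must also weight a polygon by the probability that it is empty, which is essentially $e^{-n\cdot\rm area}$. Our observation is that this weight fits the decomposition. The area is additive over the two combs, and it is linear in the slope differences, which are the coordinates in which convexity means positivity. The weight also lets us take infinitely long teeth, and the comb integrals can then be evaluated for any number of teeth.

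\subsection{Related results}

Erd\H os \cite{Erd} asked whether every large planar set in general position has a $k$-hole. The answer is yes for $k\le6$ (the last case is due to Gerken \cite{Ger} and Nicol\'as \cite{Nic}), and no for $k\ge7$ (Horton \cite{Hor}).

For random sets, B\'ar\'any and F\"uredi \cite{BF} proved $\E N_{d+1}(S_n)=O(n^d)$. In the plane, Valtr \cite{Val} obtained the inequality of Theorem \ref{theo:mean}(b) for $k=3$, with $c_3=2$. Reitzner and Temesvari \cite{RT} showed that it is asymptotically sharp, and treated empty simplices in all dimensions. Balko, Scheucher and Valtr \cite{BSV0,BSV} proved that $\E N_k(S_n)$ has order $n^d$ for fixed $k$, that the planar limit exists and does not depend on $K$, and that $c_4=10-2\pi^2/3$. Their planar arguments also count holes from a distinguished pair of vertices. The size of the largest empty convex set, measured by volume instead of vertices, is studied in \cite{AS,PY}.

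We use two results on Sylvester's question. Given a triangle $T$ with a marked side, call \emph{$i$-chain} a set of $i$ points of $T$ which, together with the ends of that side, are in convex position. B\'ar\'any, Rote, Steiger and Zhang \cite{BRSZ} proved that $i$ independent uniform points of $T$ form an $i$-chain with probability $2^i/(i!(i+1)!)$. So, for Lebesgue measure divided by $i!$, the $i$-chains have measure
\begin{equation}\label{eq:chain}
\frac{(2|T|)^i}{i!^2\,(i+1)!}.
\end{equation}
B\'ar\'any \cite{Bar} proved that $j^{2/(d-1)}\q_j^{1/j}$ lies between two positive constants for large $j$. Since $\q_j$ is non-increasing, there is thus $A=A(d)\ge1$ such that (with $0^0=\q_0=1$)
\begin{equation}\label{eq:bar}
A^{-j}\le j^{\omega j}\,\q_j\le A^j\quad\text{for all }j\ge0,\qquad\text{where }\omega:=\frac2{d-1}.
\end{equation}

\subsection{Content of the paper}

Section \ref{sec:mean} gives an integration formula for polytopes in any dimension (Lemma \ref{lem:fib}), evaluates the planar comb integrals (Proposition \ref{pro:comb}), and proves Theorem \ref{theo:mean}. In Section \ref{sec:prel} we reduce Theorem \ref{theo:main} to ingredient B (Proposition \ref{pro:plant}) and study the planted hole. Section \ref{sec:end} completes that proof. Theorem \ref{theo:dim} is proved in Section \ref{sec:dim}, and Section \ref{sec:alg} contains some remarks on the numbers $c_k$.

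\section{Proof of Theorem \ref{theo:mean}}\label{sec:mean}

\subsection{Fibration and normalization}

The \emph{abscissa} of $(x,y)\in\R^{d-1}\times\R$ is $x$. Let $k=d+m$ with $m\ge1$.

\begin{defi}
The \emph{base} of a set of $k$ points, or of the polytope having them as vertices, consists of the $d$ points whose abscissas span the simplex of largest $(d-1)$-volume.
\end{defi}

The base is unique outside a null set. In the plane it consists of the leftmost and rightmost points. Let $e_0=0$ and let $e_1,\dots,e_d$ be the canonical basis. For $z=(z_0,\dots,z_{d-1})$ with abscissas $x_0,\dots,x_{d-1}$, put $D(z)=|\det(x_1-x_0,\dots,x_{d-1}-x_0)|$ and
\[\Phi_z(t,s)=z_0+\sum_{i=1}^{d-1}t^{(i)}(z_i-z_0)+\frac{s}{D(z)}\,e_d,\qquad t=(t^{(1)},\dots,t^{(d-1)}),\ s\in\R.\]
This affine map preserves volume and vertical lines, and sends $e_i$ to $z_i$ for $i<d$. It therefore sends bases to bases.

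Let $\mathcal C_m$ be the set of $u=(u_1,\dots,u_m)$, with $u_j=(t_j,s_j)$, such that $e_0,\dots,e_{d-1},u_1,\dots,u_m$ are in convex position with base $\{e_0,\dots,e_{d-1}\}$. Let $V(u)$ be the volume of their convex hull. Replacing $e_i$ by $u_j$ in the base multiplies the volume of the abscissa simplex by $|t_j^{(i)}|$, and $u_j$ spans with the base a simplex of volume $|s_j|/d!$. Hence
\begin{equation}\label{eq:box}
t_j\in[-1,1]^{d-1},\qquad|s_j|\le d!\,V(u).
\end{equation}
Set $w_m=|\{u\in\mathcal C_m:V(u)\le1\}|$. We have
\begin{equation}\label{eq:wm}
0<w_m\le(2^dd!)^m\,\q_m .
\end{equation}
The upper bound follows from \eqref{eq:box}. For the lower bound, take distinct $t_j$ inside the base simplex, and put the $u_j$ on the graph of a small strictly concave function that vanishes at its vertices. This gives an interior point of the set in question.

Let $v\cdot u$ be obtained from $u$ by multiplying every $s_j$ by $v>0$. This operation preserves $\mathcal C_m$, multiplies $V$ by $v$, and multiplies Lebesgue measure by $v^m$. Writing $u=v\cdot\theta$ with $V(\theta)=1$, we get
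\begin{equation}\label{eq:polar}
\frac{du}{m!}=w_m\frac{v^{m-1}}{(m-1)!}\,dv\,\sigma_m(d\theta),\qquad\text{so that}\qquad w_m=\frac1{m!}\int_{\mathcal C_m}e^{-V(u)}du .
\end{equation}
Here $\sigma_m$ is a probability measure under which the $t_j$ have a density. Let $P(z,\theta,v)$ be the image under $\Phi_z$ of the polytope defined by $v\cdot\theta$. Its base is $z$ and its volume is $v$.

Finally, let $\mu_k$ be the measure on polytopes with $k$ vertices that is the image of Lebesgue measure on $k$-tuples in convex position, divided by $k!$.

\begin{lem}\label{lem:fib}
For every measurable $f\ge0$,
\[\int f\,d\mu_k=\frac{w_m}{d!}\int_{(\R^d)^d}dz\int\sigma_m(d\theta)\int_0^\infty f\big(P(z,\theta,v)\big)\frac{v^{m-1}}{(m-1)!}\,dv .\]
\end{lem}

\begin{proof}
There are $\binom kd$ choices for the indices of the base, and $\binom kd/k!=1/(d!\,m!)$. Given the base $z$, apply $\Phi_z^{-1}$ to the other $m$ points and use \eqref{eq:polar}.
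\end{proof}

\begin{pro}\label{pro:exact}
Let $Z=(Z_0,\dots,Z_{d-1})$, let $\theta$ have law $\sigma_m$, and let $U$ have the ${\rm Beta}(m,n-k+1)$ law, the three being independent. For $n\ge k$,
\begin{equation}\label{eq:exact}
\E N_k(S_n)=\binom nd\,w_m\;\P\big(P(Z,\theta,U)\subset K\big).
\end{equation}
For fixed $k$ this probability has a positive limit. If $d=2$, it tends to $1$ whenever $k=o(n)$.
\end{pro}

\begin{proof}
We have $\E N_k(S_n)=\frac{n!}{(n-k)!}\int_{P\subset K}(1-|P|)^{n-k}\mu_k(dP)$. So \eqref{eq:exact} follows from Lemma \ref{lem:fib} and
\[\int_0^1\frac{v^{m-1}}{(m-1)!}(1-v)^{n-k}dv=\frac{(n-k)!}{(n-d)!}.\]
Since $\E U=m/(n-d+1)$, the variable $U$ tends to $0$ in probability when $k=o(n)$.

Fix $k$. As $v\to0$, the vertices of $P(Z,\theta,v)$ outside the base tend to the points $\Phi_Z(t_j,0)$. Given $Z$, these have a density in a hyperplane that meets the interior of $K$, so a.s.\ none lies on $\partial K$. The probability in \eqref{eq:exact} therefore tends to $\P(\Phi_Z(t_j,0)\in K\text{ for all }j)$. By \eqref{eq:box}, this event holds whenever all the $Z_i$, $i<d$, lie in a small enough ball around an interior point of $K$. So the limit is positive.

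If $d=2$, then $t_j\in(0,1)$. By \eqref{eq:box}, $P(Z,\theta,U)$ lies within distance $2U/D(Z)$ of the segment $[Z_0,Z_1]$, whatever $m$ and $\theta$ are. This segment is a.s.\ at positive distance from $\partial K$, which gives the last claim.
\end{proof}

This proves Theorem \ref{theo:mean}(a), and reduces (b) to the following proposition.

\subsection{Combs with infinite teeth}

\begin{pro}\label{pro:comb}
If $d=2$ then, with $w_0=1$,
\[\sum_{m\ge0}w_mz^m=\prod_{j\ge1}\Big(1+\frac{2z}{j(j+1)}\Big)^2,\qquad\text{and}\qquad w_{k-2}=2c_k\quad(k\ge2).\]
\end{pro}

\begin{proof}
Let $t_j\in(0,1)$ and $s_j\neq0$. As in \cite{Mar}, $u\in\mathcal C_m$ if and only if the broken line from $(0,0)$ to $(1,0)$ through the points above the axis is concave, and the one through the points below is convex, with a true corner at each point. The area $V$ is the sum of the areas between these two lines and the axis. By \eqref{eq:polar}, $w_m=\sum_{a+b=m}g_ag_b$, where $g_0=1$ and
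\[g_a=\int_{0<t_1<\dots<t_a<1}dt\int_{\rm concave}e^{-\rm area}\,ds_1\cdots ds_a .\]

We first integrate along the teeth. Put $t_0=0$, $t_{a+1}=1$, $s_0=s_{a+1}=0$, $\Delta t_j=t_j-t_{j-1}$, and consider the slope differences
\[p_j=\frac{s_j-s_{j-1}}{\Delta t_j}-\frac{s_{j+1}-s_j}{\Delta t_{j+1}},\qquad1\le j\le a.\]
Concavity means that all $p_j>0$. The broken line is the graph of $\sum_jp_jG(\cdot,t_j)$, where $G(t,t')=\min(t,t')-tt'$. Its area is thus $\sum_jp_jt_j(1-t_j)/2$.

The Jacobian of $p\mapsto s$ is $\det(G(t_i,t_j))=\prod_{j=1}^{a+1}\Delta t_j$. Indeed, the matrix $(\min(t_i,t_j))$ has determinant $\prod_{j\le a}\Delta t_j$ and last column $(t_i)$, so subtracting $(t_it_j)$ multiplies its determinant by $1-t_a$. Hence
\[g_a=\int_{0<t_1<\dots<t_a<1}\ \prod_{j=1}^{a+1}\Delta t_j\ \prod_{j=1}^a\frac2{t_j(1-t_j)}\ dt .\]

We now integrate over the abscissas. We have $g_a=f_a(1)$, where
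\[f_0(t)=t,\qquad f_a(t)=\int_0^t(t-r)\,\frac{2f_{a-1}(r)}{r(1-r)}\,dr .\]
By induction and monotone convergence, $f_a$ is given on $[0,1]$ by a power series with non-negative coefficients and no constant term. Let $b_{a,j}$ be the sum of its coefficients of degree at most $j$. Then $f_{a-1}(r)/(r(1-r))=\sum_{j\ge1}b_{a-1,j}r^{j-1}$. Integrating twice gives, for $a\ge1$,
\[b_{a,1}=0,\qquad b_{a,j+1}=b_{a,j}+\frac2{j(j+1)}\,b_{a-1,j},\]
while $b_{0,j}=1$. Therefore $\sum_ab_{a,j+1}z^a=\prod_{i=1}^j\big(1+\frac{2z}{i(i+1)}\big)$. Since $b_{a,j}\uparrow g_a$ as $j\to\infty$, the first formula follows.

Finally, Euler's product $\cos(\pi r/2)=\prod_{j\ge0}(1-r^2/(2j+1)^2)$ and Wallis' product give
\[\cos\Big(\frac\pi2\sqrt{1-8z}\Big)=8z\prod_{j\ge1}\frac{4j(j+1)}{(2j+1)^2}\Big(1+\frac{2z}{j(j+1)}\Big)=2\pi z\prod_{j\ge1}\Big(1+\frac{2z}{j(j+1)}\Big).\]
Squaring and comparing with \eqref{eq:gf} yields $w_{k-2}=2c_k$.
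\end{proof}

Theorem \ref{theo:mean} is proved. We also need the size of $c_k$. The series in \eqref{eq:gf} equals $(1+\cos(\pi\sqrt{1-8z}))/(16\pi^2)$, so
\[c_k=\frac{8^k}{16\pi^2}\sum_{j\ge k}(-1)^{j-k}\binom jk\frac{\pi^{2j}}{(2j)!}\qquad(k\ge2).\]
The ratio of two consecutive terms is at most $\pi^2/(4k+2)<1$ in absolute value. Hence
\begin{equation}\label{eq:ck}
1-\frac{\pi^2}{4k+2}\le\frac{c_k}{\gamma(k)}\le1,\qquad\frac{c_{k+1}}{c_k}\sim\frac{2\pi^2}{k^2}.
\end{equation}

\section{Proof of Theorem \ref{theo:main}: preliminaries}\label{sec:prel}

In this section and the next, $d=2$, $L=\log n$, and $n$ is large.

\subsection{Reduction to a planted hole}

For every $\varepsilon>0$, $\gamma(x+\varepsilon)/\gamma(x)\to0$ as $x\to\infty$. By \eqref{eq:ck}, $c_kn^2$ therefore tends to $\infty$ uniformly for $3\le k\le\kappa_n-\varepsilon$, and to $0$ uniformly for $k\ge\kappa_n+\varepsilon$. So the second assertion of Theorem \ref{theo:main} follows from the first. Since $\P(H_n<k)$ is monotone in $k$, it also suffices to prove
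\begin{equation}\label{eq:goal}
\P(N_k(S_n)=0)-\exp(-c_kn^2)\to0
\end{equation}
for each sequence $k=k(n)$ with $|k-\kappa_n|\le2$. We fix such a sequence. As $\gamma(x-1)\le x^2\gamma(x)$,
\begin{equation}\label{eq:poly}
k\sim L/\log L,\qquad c_jn^2\le L^{12}\quad\text{for }k-4\le j\le k.
\end{equation}

Let $M$ be an independent Poisson variable with mean $n$. Then $\Pi=S_M$ is a Poisson process of intensity $n$ on $K$.

\begin{lem}\label{lem:depo}
W.h.p.\ $N_k(\Pi)=N_k(S_n)$.
\end{lem}

\begin{proof}
If $N_k(S_l)\ne N_k(S_{l+1})$, then $Z_l$ is a vertex of a $k$-hole of $S_{l+1}$, or it lies in a $k$-hole of $S_l$. By exchangeability and Theorem \ref{theo:mean}(b), the first event has probability at most $kc_kl$. The probability of the second is at most the mean total area of the $k$-holes of $S_l$. By the computation leading to \eqref{eq:exact}, this is at most $c_kl(l-1)\frac{k-2}{l-1}\le kc_kl$. By \eqref{eq:poly}, the sum of these bounds over $|l-n|\le n^{2/3}$ tends to $0$. Finally, $|M-n|\le n^{2/3}$ w.h.p.
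\end{proof}

We shall repeatedly use the Mecke formula \cite[Ch.~4]{LP}: for $F\ge0$,
\[\E\sum_{X\subset\Pi,\ \#X=j}F(X,\Pi\setminus X)=\frac{n^j}{j!}\int_{K^j}\E F(\{z_1,\dots,z_j\},\Pi)\,dz .\]
It gives $\lambda_j:=\E N_j(\Pi)=n^j\int_{Q\subset K}e^{-n|Q|}\mu_j(dQ)$. The proof of Proposition \ref{pro:exact}, in which $nU$ now has the ${\rm Gamma}(j-2)$ law, shows that
\begin{equation}\label{eq:lam}
\lambda_j\sim c_jn^2\qquad\text{for }3\le j=o(n).
\end{equation}

\begin{defi}
The \emph{planted hole} $P$ is a random $k$-gon, independent of $\Pi$, with law $\lambda_k^{-1}n^ke^{-n|P|}\ind_{P\subset K}\,\mu_k(dP)$. We set
\[Y=\Pi\setminus P,\qquad\Pi'=Y\cup\Ver(P),\qquad W=(\Pi\cap P)\cup\Ver(P).\]
\end{defi}

Thus $W$ is the symmetric difference of $\Pi$ and $\Pi'$. Given $(P,W)$, the set $Y$ is a Poisson process of intensity $n$ on $K\setminus P$. Theorem \ref{theo:main} is a consequence of the following statement.

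\begin{pro}\label{pro:plant}
W.h.p.\ $N_k(\Pi')=N_k(\Pi)+1$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{theo:main} from Proposition \ref{pro:plant}]
We use the size-bias form of the Stein--Chen method \cite{BHJ}. Write $N=N_k(\Pi)$, $N'=N_k(\Pi')$ and $\lambda=\lambda_k$. Let $f(0)=0$ and $f(j)=\int_0^1r^{j-1}e^{-\lambda r}dr$ for $j\ge1$. Then $0\le\lambda f\le1$ and
\[jf(j)-\lambda f(j+1)=e^{-\lambda}-\ind_{j=0}\qquad(j\ge0).\]
The Mecke formula gives $\E[Nf(N)]=\lambda\E f(N')$. Hence
\[|e^{-\lambda}-\P(N=0)|=\big|\E[\lambda f(N')-\lambda f(N+1)]\big|\le\P(N'\ne N+1)\to0 .\]
Together with \eqref{eq:lam} and Lemma \ref{lem:depo}, this gives \eqref{eq:goal}.
\end{proof}

\begin{note}
The method of moments is not suited to this problem. Pairs of $k$-holes inside a common $(k+1)$-hole contribute $k(k+1)\lambda_{k+1}\sim2\pi^2\lambda_k$ to $\E[N(N-1)]$, which is not negligible. The coupling only requires such configurations to be improbable.
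\end{note}

\subsection{Geometry of the planted hole}

Put
\[\eta=5L/n,\qquad\xi=L^{-4}/n,\qquad r=\lceil L^{2/5}\rceil .\]

\begin{lem}\label{lem:good}
The following hold w.h.p.

(i) $|P|\le L/n$ and $\#W\le L$.

(ii) Any five vertices of $P$ span a polygon of area at least $\xi$.

(iii) Every triangle contained in a hole of $\Pi$ or of $\Pi'$ has area at most $\eta$.
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:fib} and \eqref{eq:lam}, $\E[n|P|]\le(k-2)c_kn^2/\lambda_k=o(L)$. Also $\E\#W=k+\E[n|P|]=o(L)$. Apply Markov's inequality.

(ii) Call a vertex $v$ of $P$ \emph{flat} if it is not in the base and forms with its two neighbours a triangle of area less than $\xi$. Deleting $v$ leaves a $(k-1)$-gon $P^-\subset P$. The abscissa of $v$ lies between those of its neighbours. So, given $P^-$, the point $v$ lies in one of $k-1$ parallelograms of area $2\xi$, one for each side. The mean number of flat vertices is therefore at most
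\[2n\xi(k-1)\lambda_{k-1}/\lambda_k=O(k^3L^{-4})\to0.\]
Among any five vertices, three lie on the upper boundary of $P$ or three lie on the lower one. Call them $a,v,b$ from left to right. Their triangle has area
\[\tfrac12(x_v-x_a)(x_b-x_v)\,|{\rm slope}(a,v)-{\rm slope}(v,b)|.\]
None of the three factors increases when $a$ and $b$ are replaced by the neighbours of $v$. So this area is at least $\xi$ unless $v$ is flat.

(iii) A largest triangle in a polygon can be chosen with its vertices among those of the polygon. Condition on $P$, with $|P|\le L/n$. A given triangle in $K$ of area more than $\eta$ has no point of $Y$ inside with probability at most $e^{-4L}=n^{-4}$. By the Mecke formula, the mean number of such triangles with vertices in $\Pi\cup\Ver(P)$ is at most $(n+k)^3n^{-4}\to0$.
\end{proof}

A point $q$ \emph{sees} a side of a convex polygon if the line of that side strictly separates $q$ from the interior. The next lemma rules out all local modifications of $P$. It relies on the precise decay of $c_{k+1}/c_k$.

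\begin{lem}\label{lem:see}
W.h.p.\ every point of $Y$ sees more than $r+2$ sides of $P$.
\end{lem}

\begin{proof}
For $q\in Y$ let $R=\conv(P\cup\{q\})$. Let $\tau_i$ be the mean number of $q\in Y$ that see exactly $i+1$ sides and for which $R$ contains no other point of $Y$. Any other point of $Y$ in $R$ sees only sides seen by $q$, and gives a smaller $R$. By choosing $R$ minimal, we see that the lemma fails with probability at most $\sum_{i=0}^{r+1}\tau_i$. We claim that, for these $i$,
\begin{equation}\label{eq:tau}
\lambda_k\tau_i\le(i+1)(k+1)\lambda_{k+1}.
\end{equation}
By \eqref{eq:ck} and \eqref{eq:lam}, the sum is then $O(r^2/k)$, which tends to $0$.

If $q$ sees $i+1$ sides, then $R$ has $k+1-i$ vertices. Let $q^-,q^+$ be the neighbours of $q$ in $R$, and let $T_q$ be the triangle $q^-qq^+$. The $i$ vertices of $P$ that are not vertices of $R$ form an $i$-chain of $T_q$, with marked side $[q^-,q^+]$. By the Mecke formula and \eqref{eq:chain},
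\begin{equation}\label{eq:tau2}
\lambda_k\tau_i\le n^{k+1}\int_{R\subset K}e^{-n|R|}\sum_{q\in\Ver(R)}\frac{(2|T_q|)^i}{i!^2\,(i+1)!}\ \mu_{k+1-i}(dR).
\end{equation}
For $i=0$ this is \eqref{eq:tau}.

Let $i\ge1$. Given $(R,q)$, choose $\alpha,\beta\in(0,1)$ and put
\[a=q^-+\alpha(q-q^-),\qquad b=q^++\beta(q-q^+).\]
Then choose an $(i-1)$-chain of the triangle $aqb$, with marked side $[a,b]$. Replacing $q$ by $a$, this chain and $b$ produces a convex $(k+1)$-gon $R'\subset R$ with a marked run of $i+1$ consecutive vertices. The construction is injective, because $q$ is the intersection of the lines $q^-a$ and $q^+b$.

For fixed $q^\pm$, the map $(q,\alpha,\beta)\mapsto(a,b)$ has Jacobian $\alpha\beta\,|\det(q-q^-,q-q^+)|=2\alpha\beta|T_q|$. The triangle $aqb$ has area $(1-\alpha)(1-\beta)|T_q|$. By \eqref{eq:chain}, the choices made from $(R,q)$ have total weight
\[\int_0^1\!\!\int_0^12\alpha\beta|T_q|\,\frac{\big(2(1-\alpha)(1-\beta)|T_q|\big)^{i-1}}{(i-1)!^2\,i!}\,d\alpha\,d\beta=\frac1{i+1}\cdot\frac{(2|T_q|)^i}{i!^2\,(i+1)!}.\]
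Now $e^{-n|R|}\le e^{-n|R'|}$, and a $(k+1)$-gon has $k+1$ runs of the given length. So the right side of \eqref{eq:tau2} is at most $(i+1)(k+1)\lambda_{k+1}$.
\end{proof}

\section{Comparison of $\Pi$ and $\Pi'$, and end of the proof of Theorem \ref{theo:main}}\label{sec:end}

We prove Proposition \ref{pro:plant}. For a symmetric measurable set $B\subset\R^2\times\R^2$ and $j\ge3$, Lemma \ref{lem:fib} gives
\begin{align}
n^j\int\ind_{{\rm base}(Q)\in B}\,e^{-n|Q|}\mu_j(dQ)&=c_jn^2|B|,\label{eq:b1}\\
n^j\mu_j\big({\rm base}(Q)\in B,\ |Q|\le x\big)&=c_jn^2|B|\,\frac{(nx)^{j-2}}{(j-2)!}.\label{eq:b2}
\end{align}
For $v\in K$, let $B_v$ be the set of $(z_0,z_1)\in K^2$ such that the triangle $vz_0z_1$ has area at most $\eta$. Given $z_0$, the point $z_1$ lies in a strip of width $4\eta/\|z_0-v\|$. Hence
\begin{equation}\label{eq:Bv}
|B_v|\le\int_K\frac{4\eta\diam K}{\|z_0-v\|}\,dz_0\le CL/n .
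\end{equation}

Call a polygon $Q\ne P$ \emph{unstable} if it is a $k$-hole of exactly one of $\Pi$ and $\Pi'$. Such a polygon contains a point of $W$. Since $P$ is a hole of $\Pi'$ and a.s.\ not of $\Pi$, it suffices to show that w.h.p.\ no polygon is unstable.

Suppose that the conclusions of Lemmas \ref{lem:good} and \ref{lem:see} hold and that $Q$ is unstable. We distinguish four cases. Each of the first three forces a configuration whose mean number tends to $0$, and the fourth is impossible. In Cases 2--4 we assume that Case 1 does not apply, so that $\Ver(Q)\subset Y\cup\Ver(P)$.

\paragraph{Case 1: $Q$ is a hole of $\Pi$ with a vertex $v\in P$.} By Lemma \ref{lem:good}(iii), the other vertices span a $(k-1)$-hole of $\Pi\setminus\{v\}$ with base in $B_v$. Condition on $P$, with $|P|\le L/n$. By the Mecke formula, \eqref{eq:b1}, \eqref{eq:Bv} and \eqref{eq:poly}, the mean number of such pairs (point, hole) is at most
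\[n|P|\cdot c_{k-1}n^2\cdot CL/n\le CL^{14}/n\to0.\]

\paragraph{Case 2: $|Q\cap P|<\xi$.} By Lemma \ref{lem:good}(ii), at most four vertices of $Q$ are vertices of $P$. So some $k-4$ vertices of $Q$ span a hole $Q_0$ of $Y$ with $|Q_0\cap P|\le1/n$. Since $Q$ meets $W$, Lemma \ref{lem:good}(iii) shows that the base of $Q_0$ lies in $\bigcup_{v\in W}B_v$.

Condition on $(P,W)$, with $\#W\le L$. A given polygon $Q_0$ of this kind has no point of $Y$ inside with probability at most $e^{1-n|Q_0|}$. By \eqref{eq:b1}, the mean number of these holes is at most
\[e\,c_{k-4}n^2\cdot L\cdot CL/n\le CL^{14}/n\to0.\]

\paragraph{Case 3: $|Q\cap P|\ge\xi$, and $Q$ has at least $r$ vertices in $Y$.} We first confine $Q$ to a small region that depends on $P$ only. By John's theorem, $P$ lies in an ellipse $E$ with $|E|\le4|P|\le4L/n$. Use area-preserving affine coordinates in which $E$ is a disk of radius $\rho$.

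Take $a\in Q\cap P$ and $q\in Q\setminus\{a\}$. By Lemma \ref{lem:good}(iii), $Q\cap P$ lies in a strip of width $4\eta/\|q-a\|$ around the line $aq$. It also lies in $E$, so $\xi\le8\rho\eta/\|q-a\|$. This means $\|q-a\|\le40L^5\rho$. Hence $Q$ lies in the dilate $E'$ of $E$ by the factor $41L^5$, and $n|E'|\le L^{12}$.

A convex polygon is contained in a triangle with four times the area of its largest inscribed triangle, so $|Q|\le4\eta$. Thus $Y\cap E'$ spans a convex $r$-gon of area at most $4\eta$. Given $P$ with $|P|\le L/n$, by \eqref{eq:b2} and \eqref{eq:ck}, the mean number of such $r$-gons is at most
\[c_r\,L^{24}\,\frac{(20L)^{r-2}}{(r-2)!}\le L^{24}\Big(\frac{CL}{r^3}\Big)^r\le L^{24}\big(CL^{-1/5}\big)^r\to0 .\]

\paragraph{Case 4: $Q$ has fewer than $r$ vertices in $Y$.} Since $Q\ne P$, it has a vertex $q\in Y$. Let $F=\Ver(P)\cap\Ver(Q)$. This set omits at most $r-1$ vertices of $P$, and it cuts $\partial P$ into arcs. As $F\cup\{q\}$ is in convex position, $q$ sees exactly one side $[s,s']$ of $\conv F$.

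Let $I$ be a side of $P$ seen by $q$, and let $a,a'\in F$ be the ends of the arc containing $I$. Let $\ell$ be a non-zero linear form whose maximum on $P$ is attained along $I$. Along $\partial P\setminus I$ the form $\ell$ first decreases and then increases, so its maximum on $F$ is attained at $a$ or $a'$, say at $a$. Since $\ell(q)>\ell(a)$, the point $q$ lies outside the angle of $\conv F$ at $a$. It therefore sees one of the two sides of $\conv F$ at $a$, and $a\in\{s,s'\}$.

So every side of $P$ seen by $q$ lies on one of the three arcs that end at $s$ or $s'$. These arcs carry at most $3+(r-1)$ sides, which contradicts Lemma \ref{lem:see}.

\medskip
This proves Proposition \ref{pro:plant}, and with it Theorem \ref{theo:main}. \qed

\section{Proof of Theorem \ref{theo:dim}}\label{sec:dim}

Now $d\ge2$ is arbitrary. Write $x=x_n$. With $\omega=2/(d-1)\le2$, we have $n^d=x^{\omega x}$.

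\subsection{Upper bound}

By \eqref{eq:exact}, \eqref{eq:wm} and \eqref{eq:bar}, there is a constant $C_1$ such that, for $n$ large and all $k\ge x$,
\[\P(H_n\ge k)\le n^dw_{k-d}\le n^dC_1^k\,k^{-\omega k}\le C_1^x\big(C_1x^{-\omega}\big)^{k-x}\le C_1^x\,x^{-\omega(k-x)/2}.\]
The sum of these bounds over $k\ge x+C_0x/\log x$ is $O(C_1^xe^{-\omega C_0x/2})$, which tends to $0$ if $C_0$ is large. This gives the upper bound both w.h.p.\ and in expectation.

\subsection{Lower bound}

As in \cite{BGS}, we look for a thin slab whose sample points are in convex position. There the slabs are parallel. We let them take many directions, which accounts for the factor $2$ gained in the plane.

Let $k=\lceil x-C_0x/\log x\rceil$, $h=k/n$ and $\Lambda=(2A^4)^k$, with $A$ as in \eqref{eq:bar}. After a volume-preserving affine map, $K\supset[0,1]^{d-1}\times[0,h_0]$ for some $h_0>0$. To each affine function $\ell$ on $\R^{d-1}$ whose $d$ coefficients lie in $\Lambda h\mathbb Z\cap[0,h_0/(2d)]$, associate the slab
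\[\{(t,s):t\in[0,1]^{d-1},\ \ell(t)\le s\le\ell(t)+h\}.\]
For large $n$ this gives $J\ge(h_0/(2d\Lambda h))^d$ parallelepipeds of volume $h$ inside $K$.

Two distinct slabs meet in volume $\delta h$ with $\delta\le2/\Lambda$. Indeed, they are disjoint if $\ell-\ell'$ is constant. Otherwise, $|\ell-\ell'|\le h$ confines one coordinate of $t$, given the others, to an interval of length at most $2/\Lambda$.

Let $\mathcal E_\ell$ be the event that the slab of $\ell$ contains exactly $k$ points of $S_n$ and that these are in convex position. It implies $H_n\ge k$, and its probability is
\[p=\binom nkh^k(1-h)^{n-k}\q_k\sim e^{-k}\frac{k^k}{k!}\,\q_k .\]
By \eqref{eq:bar}, there is $C_2\ge1$, independent of $C_0$, such that for large $n$
\[Jp\ge n^dC_2^{-k}k^{-\omega k}\ge C_2^{-x}x^{\omega(x-k)}\ge C_2^{-x}x^{-\omega}e^{\omega C_0x}.\]
This tends to infinity if $C_0$ is large.

For $\ell\ne\ell'$, split according to the number $j$ of points in the intersection of the two slabs. Keep only the requirement that the other $k-j$ points of each slab be in convex position. This gives
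\[\P(\mathcal E_\ell\cap\mathcal E_{\ell'})\le\big(1-(2-\delta)h\big)^{n-2k}\sum_{j=0}^k\frac{(k\delta)^j}{j!}\Big(\frac{k^{k-j}}{(k-j)!}\,\q_{k-j}\Big)^2 .\]
The first factor is $(1+o(1))e^{-2k}$, uniformly in $\ell$ and $\ell'$. Moreover $k^{k-j}/(k-j)!\le k^k/k!$. Since $k^k/(k-j)^{k-j}\le(ek)^j$, \eqref{eq:bar} gives $\q_{k-j}\le A^{2k}(ek)^{2j}\q_k$. Therefore
\[\P(\mathcal E_\ell\cap\mathcal E_{\ell'})\le(1+o(1))\,p^2\Big(1+A^{4k}\sum_{j\ge1}\Big(\frac{2k(ek)^4}\Lambda\Big)^j\Big)=(1+o(1))\,p^2 .\]
By Chebyshev's inequality, w.h.p.\ some $\mathcal E_\ell$ occurs. Hence $H_n\ge k$ w.h.p., and $\E H_n\ge(1-o(1))x$. \qed

\section{Algebraic remarks on the numbers $c_k$}\label{sec:alg}

The function $y=\cos(\pi\sqrt{1-8z})$ solves $(1-8z)y''-4y'+16\pi^2y=0$. With $c_1=0$ and $c_2=1/2$, this gives
\[k(k+1)\,c_{k+1}=4k(2k-1)\,c_k-16\pi^2c_{k-1}\qquad(k\ge2).\]
Each $c_k$ is thus a polynomial in $\pi^2$ with rational coefficients. The first values, rounded, are:
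\[\begin{array}{c|cccccc}k&3&4&5&6&7&8\\\hline c_k&2&3.420&3.362&2.169&0.993&0.340\end{array}\]
We recover the known values $c_3=2$ and $c_4=10-2\pi^2/3$. On the basis of simulations, the possibility $c_4=c_5$ was raised in \cite{BSV}; the two numbers are close but different. The rough experimental figure of $3$ reported there for $k=6$ does not agree with the exact value.

There is an independent check that involves all the $c_k$ at once. Every planar set $S$ of $n$ points in general position satisfies (see Pinchasi, Radoi\v ci\'c and Sharir \cite{PRS})
\[\sum_{k\ge3}(-1)^{k+1}N_k(S)=\binom n2-n+1,\qquad\sum_{k\ge3}(-1)^{k+1}kN_k(S)=2\binom n2-\#\Ver(\conv S).\]
Take $S=S_n$, take expectations, divide by $n^2$ and let $n\to\infty$. The identities then require $\sum_{k\ge2}c_kz^k$ to have a double zero at $z=-1$. This is the factor $j=1$ in Proposition \ref{pro:comb}, to which each of the two combs contributes a simple zero.

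\end{document}
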